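# A short proof of the 8n/5 bound for DP 4-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw, Choi, Kostochka and Xu proved that a DP 4-critical graph on $n$ vertices has at least $(8n+1)/5$ edges, unless it is a 4-Ore graph on at most 10 vertices. We give a short, self-contained proof of this theorem, with the same constants and exceptions. The main new point is an induction hypothesis that is stronger by 2 as soon as some vertex has lost a color.

## 1. Introduction

A *cover* of a loopless multigraph gives each vertex a list of colors and each edge a matching between the lists of its ends. A *coloring* chooses one color from each list so that no two chosen colors are matched. Following Dvořák and Postle [4], a graph is *DP 3-colorable* if every cover with lists of size 3 has a coloring. It is *DP 4-critical* if it is not DP 3-colorable but all its proper subgraphs are.

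A *composition* of disjoint graphs $G_1$ and $G_2$ is formed as follows. Delete an edge $xy$ of $G_1$, split a vertex of $G_2$ into two vertices of positive degree, and identify these with $x$ and $y$. The *4-Ore graphs* are the graphs generated from $K_4$ by compositions. Each is simple and has $3s+1$ vertices and $5s+1$ edges for some $s\ge1$.

A *diamond* is $K_4$ minus an edge, and its *tips* are its two nonadjacent vertices. The only 4-Ore graph on seven vertices is the *Moser spindle*. It consists of two diamonds sharing one tip, together with an edge joining their other tips.

**Theorem 1** (Bradshaw, Choi, Kostochka and Xu [1]). *If $G$ is a DP 4-critical graph, then either $G$ is a 4-Ore graph on at most 10 vertices, or*
$$|E(G)|\ge \frac{8|V(G)|+1}{5}.$$

### Previous results

Gallai [5] showed that 4-critical graphs other than $K_4$ have average degree at least $3+\frac1{13}$. Kostochka and Yancey [6] proved the sharp bound of $(5n-2)/3$ edges for ordinary coloring. For list coloring, Rabern [7] obtained average degree $3+\frac1{10}$. Gallai's bound extends to DP-coloring by the characterization of DP degree-colorable graphs [3, 4].

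Theorem 1 and its list analogue, both from [1], give $3+\frac15$. Bradshaw's 2026 paper [2], which improves the bounds for large numbers of colors, quotes these as the best known for 4-critical graphs. It also reports a construction by the same four authors showing that $8/5$ is asymptotically optimal for DP-coloring. The only proof of Theorem 1 that I have seen is in the October 2024 version of [1], and all comparisons refer to that version.

### What is new

The contribution is the proof, together with its inductive statement, Theorem 2. The following parts of the proof in [1] are no longer needed:

- the characterization of DP degree-colorable multigraphs;
- the Kostochka–Yancey lemma on subsets of Ore graphs;
- the analysis of cut edges, terminal subgraphs and a special pendant block;
- the reducibility lemmas for diamonds and for lists of size 2;
- the separate treatments of cycles of length 2, length 3 and length at least 4;
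- the discharging, which is replaced by two edge counts.

Section 4 also recovers the variable-list theorem and the list-coloring bound of [1].

We use the potential method of [6]. From [1] we keep the basic weights and the idea of deleting a cycle of degree-3 vertices, joining two of its neighbors, and taking unions of the resulting critical sets. Lemma 3 compares upper and lower bounds on a potential under a strengthened induction hypothesis. Bradshaw [2] does the same for $k$-critical graphs with $k\ge47$. Here the hypothesis is strengthened only when a color is missing, so no new exceptional graphs appear.

## 2. The inductive statement

An *instance* is a finite loopless multigraph that may also have *half-edges*, each with a single end. Every vertex has the colors $1,2,3$, subject to two kinds of constraint:

- Each edge carries a bijection between the colors at its two ends, and forbids the three matched pairs.
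- Each half-edge forbids one specified color at its end.

An edge is *straight* if its bijection is the identity. We may rename the colors at any vertex. The *degree* of a vertex counts both edges and half-edges. Two parallel edges form a cycle of length 2.

A *subinstance* is obtained by deleting vertices, edges or half-edges. An instance is *critical* if it has no coloring but every proper subinstance has one. Every uncolorable instance contains a critical one. A critical instance has minimum degree at least 3, since a vertex of smaller degree could be colored last.

Suppose that $G$ has $n$ vertices, $m$ edges and $h$ half-edges. Let $\mu$ be $m$ minus the number of adjacent pairs, so that $\mu$ counts surplus parallel edges. Define the *potentials*
$$
p(G)=8n-5m-4h-\mu,
\qquad
\rho(G)=\begin{cases}p(G)&\text{if }h=0,\\ p(G)+2&\text{if }h>0.\end{cases}
$$
For a vertex set $S$, write $p_G(S)=p(G[S])$ and $\rho_G(S)=\rho(G[S])$, where $G[S]$ includes the half-edges at vertices of $S$. We omit the subscript $G$. We use two elementary properties.

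**(P1)** Adding an edge lowers both potentials by 5, or by 6 if its ends were already adjacent. Adding a half-edge lowers $p$ by 4 and lowers $\rho$ by at least 2.

**(P2)** $\rho(A\cup B)\le\rho(A)+\rho(B)-\rho(A\cap B)$.

The inequality in (P2) holds for $p$, which is a sum of vertex weights and nonpositive weights on pairs. It also holds for the indicator of having a half-edge, and hence for $\rho$.

**Theorem 2.** *Every critical instance $G$ with $\rho(G)\ge0$ is a 4-Ore graph. In particular, it has no half-edges and no parallel edges.*

A 4-Ore graph on $3s+1$ vertices has $p=\rho=3-s$. Thus those with $\rho\ge0$ have at most 10 vertices. Only $K_4$ and the Moser spindle have positive potential, namely 2 and 1.

**Theorem 2 implies Theorem 1.** Take an uncolorable cover of a DP 4-critical graph, with lists of size 3, and extend its matchings to bijections. This gives a critical instance with $\rho=8n-5m$. So either $8n-5m\le-1$, or the graph is 4-Ore on at most 10 vertices. ∎

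## 3. Proof of Theorem 2

Let $G$ be a counterexample with fewest vertices, and let $V=V(G)$. Then $\rho(G)\ge0$ and $p(G)\ge-2$. By minimality,
$$
p(F)\le-3\quad\text{for every critical }F\text{ with a half-edge and }|V(F)|<|V|. \tag{1}
$$

### Step 1. Proper subsets have large potential

**Lemma 3.** *If $F$ is critical, $|V(F)|\le|V|$ and $\emptyset\ne S\subsetneq V(F)$, then*
$$p_F(S)\ge5+\tfrac43\,p(F).$$

*Proof.* We may assume that $S$ minimizes $p_F$ among nonempty proper subsets. Color $F[S]$. Delete $S$, replacing each edge from $S$ to an outside vertex $v$ by a half-edge at $v$ that forbids the color this edge excluded. The result is uncolorable, so it contains a critical instance $F'$. This instance uses a new half-edge, since otherwise it would be a proper subinstance of $F$.

Let $U=V(F')$, and let $j$ be the number of edges of $F$ between $S$ and $U$. By (P1) and (1),
$$p_F(U)\le p(F')+4j\le4j-3.$$
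Therefore
$$p_F(S\cup U)\le p_F(S)+p_F(U)-5j\le p_F(S)-j-3.$$
The choice of $S$ forces both $S\cup U=V(F)$ and $p_F(S)\le p_F(U)$. Hence
$$p(F)+j+3\le p_F(S)\le4j-3.$$
This gives $j\ge2+p(F)/3$, and the left inequality now proves the lemma. ∎

Take $F=G$. Since $p(G)\ge-2$ and potentials are integers,
$$
\rho(S)\ge p(S)\ge3\qquad\text{whenever }\emptyset\ne S\subsetneq V. \tag{2}
$$
In particular, $\rho$ is nonnegative on all subsets of $V$. Moreover, no proper subset forces a color:
$$
\text{if }v\in S\subsetneq V,\text{ then the colorings of }G[S]\text{ give }v\text{ at least two different colors.} \tag{3}
$$
Otherwise, one new half-edge at $v$ would make $G[S]$ uncolorable. A critical subinstance would contain that half-edge. By (1), its vertex set would have $p\le-3+4=1$ in $G$, contrary to (2).

### Step 2. There is a cycle of degree-3 vertices

Call a vertex *low* if it has degree 3. Suppose that the low vertices induce a forest $T$, with $b$ vertices and $t$ components. Let $r$ be the number of edges and half-edges with no low end. Counting degrees, and then counting edges and half-edges, gives
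$$2m+h\ge4n-b,\qquad m+h=3b-(b-t)+r.$$
Twice the first relation plus the second yields $5m+3h\ge8n+t+r$. Thus
$$-2\le p(G)\le-(t+r+h+\mu).$$
If $t=0$, then $r\ge4$, which is impossible. So $t\ge1$ and $p(G)<0\le\rho(G)$, which implies $h\ge1$. Consequently $t=h=1$ and $r=\mu=0$.

Choose a vertex $v$ of the tree $T$ with at most one neighbor in $T$, and take two constraints at $v$ that are not edges of $T$. Since $h=1$ and $\mu=0$, they are either edges to two distinct non-low vertices, or one such edge and a half-edge. Since $r=0$, the non-low vertices may be colored arbitrarily. Color them so that these two constraints forbid the same color at $v$.

Now color $T$ greedily in order of nonincreasing distance from $v$. Each vertex other than $v$ has an uncolored neighbor at its turn, and $v$ sees at most two forbidden colors. This colors $G$, a contradiction.

### Step 3. The cycle forces its neighbors to have the same color

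Let $C=u_1\dots u_\ell$ be a shortest cycle of low vertices, with edges $f_i=u_iu_{i+1}$ and indices modulo $\ell$. Put $H=G-V(C)$.

The cycle is induced. For $\ell\ge3$ this follows from minimality. For $\ell=2$, a third parallel edge would give $\rho(V(C))=-1$. So the remaining constraint $e_i$ at $u_i$ is a half-edge or an edge to $H$. At least one $e_i$ is an edge, since otherwise $\rho(V(C))=2-\max(\ell,3)<0$. Let $W$ be the set of neighbors of $C$ in $H$.

Rename colors so that $f_1,\dots,f_{\ell-1}$ are straight. Consider any coloring of $H$, and let $a_i$ be the color that $e_i$ forbids at $u_i$.

We claim that each $f_i$ matches $a_i$ to $a_{i+1}$. If not, give $u_{i+1}$ the color that $f_i$ matches to $a_i$, and continue greedily around $C$, ending at $u_i$. Two of the three constraints at $u_i$ forbid the same color $a_i$. So this colors $G$, a contradiction.

Thus all the $a_i$ have a common value $a$, and $f_\ell$ fixes $a$. By (3), applied to a vertex of $W$, the color $a$ takes at least two values as the coloring of $H$ varies. Hence no $e_i$ is a half-edge.

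A bijection between three-element sets is determined by two of its values. Therefore $f_\ell$ is straight, and any two edges $e_i,e_j$ with the same end in $W$ carry the same bijection. Rename the colors on $W$ so that every $e_i$ is straight. Then
$$
\text{every coloring of }H\text{ is constant on }W. \tag{4}
$$

The length $\ell$ is odd, since otherwise we could color $C$ with the two colors other than $a$. In particular, $\ell\ge3$.

If $|W|=1$, then $G$ contains a straight odd wheel. This is uncolorable, so it is all of $G$. Then $0\le\rho(G)=8-2\ell$ gives $G=K_4$, a contradiction. So $|W|\ge2$.

Finally, if $W\subseteq A\subseteq V(H)$, then $\rho(A\cup V(C))=\rho(A)-2\ell$. By (2), every such $A$ satisfies
$$
\rho(A)\ge2\ell\ge6,\qquad\text{and}\qquad A=V(H)\ \text{ if }\rho(A)\le8. \tag{5}
$$

### Step 4. Joining two neighbors of the cycle

For distinct $x,y\in W$, add to $H$ a new straight edge $e_{xy}$ joining them. By (4), the result is uncolorable. Fix a critical subinstance $F_{xy}$, with vertex set $S_{xy}$. It contains $e_{xy}$, because $H$ is colorable. By the minimality of $G$, either $\rho(F_{xy})\le-1$ or $F_{xy}$ is 4-Ore.

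Call the pair $xy$ *cheap* if $x,y$ are nonadjacent in $G$ and $\rho(F_{xy})\le-1$. By (P1), a cheap pair has $\rho(S_{xy})\le4$.

**Lemma 4.** *Let $x,y\in W$ be nonadjacent, and let $A\subseteq V(H)$ contain $x$ but not $y$. Then*
$$
\rho(A\cup S_{xy})-\rho(A)\le
\begin{cases}1&\text{if }xy\text{ is cheap},\\ -\rho(F_{xy})/3\le0&\text{otherwise.}\end{cases}
$$

*Proof.* Put $F=F_{xy}$ and $X=A\cap S_{xy}$, a nonempty proper subset of $S_{xy}$. If $xy$ is cheap, then (P2) and (2) bound the difference by $\rho(S_{xy})-\rho(X)\le4-3$.

Otherwise $F$ is 4-Ore, with $p(F)=\rho(F)\ge0$. Passing from $A$ to $A\cup S_{xy}$ adds all vertices and edges of $F$ outside $F[X]$, except $e_{xy}$. Any further edges or half-edges only lower $\rho$. So the difference is at most $p(F)-p_F(X)+5$, which is at most $-p(F)/3$ by Lemma 3. ∎

Starting from any set $A=S_{xy}$, enlarge $A$ until it contains $W$, as follows. Take $w\in W\setminus A$.

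- If $w$ is adjacent to both $x$ and $y$, add $w$. This lowers $\rho$.
- Otherwise, say $w$ is not adjacent to $x$. Add $S_{xw}$ and apply Lemma 4.

There are at most $\ell-2$ steps, and each raises $\rho$ by at most 1. Starting from a cheap pair, we would end with $\rho(A)\le\ell+2<2\ell$, contrary to (5).

So no pair is cheap, and therefore no step raises $\rho$ at all. By (5), every pair satisfies $\rho(S_{xy})\ge2\ell\ge6$. By (P1), $\rho(F_{xy})\ge0$, so $F_{xy}$ is 4-Ore. As it is simple,
$$6\le2\ell\le\rho(S_{xy})\le\rho(F_{xy}-e_{xy})=\rho(F_{xy})+5\le7.$$
Any additional edge or half-edge on $S_{xy}$ would lower $\rho$ by at least 2. We conclude that $\ell=3$ and that, for all distinct $x,y\in W$,
$$
F_{xy}\text{ is }K_4\text{ or the Moser spindle},\qquad G[S_{xy}]=F_{xy}-e_{xy}. \tag{6}
$$
In particular, $W$ is independent.

### Step 5. The graph is 4-Ore

If $W=\{x,y\}$, then (5) and (6) give $H=F_{xy}-e_{xy}$. The triangle $C$ and its three edges to $W$ form a $K_4$ with one vertex split into $x$ and $y$. So $G$ is a composition of $F_{xy}$ and $K_4$, a contradiction.

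Hence $W=\{x,y,z\}$. Suppose first that $F_{xy},F_{xz},F_{yz}$ are all $K_4$. Their vertex sets induce three diamonds, each meeting $W$ exactly in its tips. If two of the diamonds share two or three vertices, their intersection has $\rho\ge9$, so their union has $\rho\le7+7-9=5$. Otherwise the union of all three has 9 vertices and at least 15 edges, so it has $\rho<0$. Both cases contradict (5).

We may therefore assume that $M=F_{xy}$ is the Moser spindle, so $\rho(S_{xy})=6$. If $z\notin S_{xy}$, then Lemma 4 and (6) give $\rho(S_{xy}\cup S_{xz})<6$, contrary to (5). Thus $z\in S_{xy}$, and (5) gives $H=M-e_{xy}$.

All vertices of $M$ but one have degree 3, so by symmetry we may assume that $y$ has degree 2 in $H$. Then $y$ does not belong to the critical instance $F_{xz}$, which therefore has fewer than seven vertices. By (6), $D=G[S_{xz}]$ is a diamond with tips $x$ and $z$. It is one of the two diamonds of $M$. Its non-tip vertices are not in $W$, so they have no neighbors in $G$ outside $D$.

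Contract $D$ to a vertex $v$. This turns $M$ into $K_4$. So $G/D$ consists of $K_4-vy$ and the triangle $C$, with two vertices of $C$ joined to $v$ and the third joined to $y$. Thus $G/D$ is a composition of two copies of $K_4$.

We recover $G$ by splitting $v$ into $x$ and $z$ and attaching $D=K_4-xz$. Hence $G$ is a composition of $K_4$ and $G/D$, so it is 4-Ore. This contradiction proves Theorem 2, and with it Theorem 1. ∎

## 4. Variable list sizes and list coloring

This section is not needed for Theorem 1. It shows that the other results of [1] also follow.

Consider a cover of a loopless multigraph with lists of size at most 3. Give a vertex weight $8,4,1,-1$ when its list has size $3,2,1,0$, respectively. The potential $\pi(S)$ of [1] is the total weight of $S$ minus $5m+\mu$, where $m$ and $\mu$ are computed in the subgraph induced by $S$. Call a subgraph *exceptional* if it is 4-Ore on at most 10 vertices and all its lists have size 3.

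**Corollary 5.** *Suppose that a cover of $G$ has no coloring, but its restriction to every proper induced subgraph has one. If there is no exceptional subgraph, then $\pi(V(G))\le-1$.*

*Proof.* Suppose that we color a set $S$, delete it, and remove the excluded colors from the remaining lists. This creates no exceptional subgraph. Let $\pi'$ be the new potential. Removing a color costs at most 4, while an edge costs at least 5. So if $U$ is disjoint from $S$ and is joined to it by $j$ edges, then
$$\pi(S\cup U)\le\pi(S)+\pi'(U)-j. \tag{7}$$

We claim that every uncolorable cover without an exceptional subgraph has a set of negative potential. We use induction on the number of vertices.

- If a list is empty, take its vertex.
- If $v$ has a list of size 1, color $S=\{v\}$. Induction gives a set $U$ with $\pi'(U)\le-1$. If $j=0$, take $U$. Otherwise, (7) shows that $U\cup\{v\}$ works.
- If all lists have size at least 2, add to each list of size 2 a third color, forbidden by a half-edge. Extend the matchings to bijections. This gives an uncolorable instance with $p=\pi$. Let $U$ be the vertex set of a critical subinstance. By Theorem 2, either $\pi(U)\le-1$ or this subinstance is 4-Ore on at most 10 vertices. In the latter case some list in $U$ has size 2, so $\pi(U)\le2-4<0$.

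Now let $S\subseteq V(G)$ minimize $\pi$. By the claim, $\pi(S)\le-1$. If $S\ne V(G)$, color $S$ and apply the claim to the remaining cover. Then (7) gives a set of smaller potential, a contradiction. ∎

By induction on compositions, no 4-Ore graph is 3-colorable. So an exceptional subgraph cannot be a proper subgraph of a list 4-critical graph, or of a multigraph that is minimally non-DP-colorable for given list sizes. Corollary 5 therefore yields [1, Theorem 2.1]. Applied to the cover defined by an uncolorable list assignment, it also shows that Theorem 1 holds for list 4-critical graphs.
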